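# The lifetime of the electroweak vacuum with Planck scale physics and gravity: symmetry and uniqueness of the bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-dimensional Higgs operators at the Planck scale can shorten the lifetime of the electroweak vacuum by hundreds of orders of magnitude. The bounces responsible reach Planckian field values, so gravity cannot be neglected. The calculations that include it assume, following Coleman and De Luccia, that the relevant bounce is $O(4)$ symmetric. We prove this assumption, together with uniqueness, for an explicit class of potentials. The Euclidean Einstein–scalar equations have at most one asymptotically flat solution with a nontrivial, nonnegative field, whatever the topology of the manifold, and this solution is $O(4)$ symmetric. No weak-gravity or thin-wall approximation is made. The class contains the Higgs potential with $\phi^6$ and $\phi^8$ operators, with constant or running quartic coupling, and every bounded-below quartic potential with a Minkowski false vacuum. For a constant coupling $\lambda<0$ we show that the bounce exists if and only if $\lambda_6<-\frac{4\pi}{3}|\lambda|$. We also obtain a closed-form lower bound on its action that does not depend on $\lambda_8$.

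## I. Introduction

Vacuum stability has long been used to constrain the Standard Model (SM) [1]. For the measured Higgs and top masses, the quartic coupling turns negative near $10^{11}$ GeV. If only SM interactions are present, the lifetime $\tau$ of the electroweak vacuum is nevertheless far longer than the age of the universe $T_U$ [2].

This conclusion is sensitive to physics at the Planck scale $M_P$ [3]. Branchina, Messina and Sher [4] considered

$$V(\phi)=\frac{\lambda}{4}\phi^4+\frac{\lambda_6}{6M_P^2}\phi^6+\frac{\lambda_8}{8M_P^4}\phi^8 \tag{1}$$

with $\lambda=-0.01345$, $\lambda_6=-2$ and $\lambda_8=2.1$. Their numerical search in flat space found a single bounce, which lowers $\tau$ from $10^{655}\,T_U$ to $10^{-212}\,T_U$.

The field at the center of that bounce is close to $M_P$, and gravity changes the answer substantially. Bentivegna, Branchina, Contino and Zappalà [5] solved the $O(4)$ symmetric Einstein–scalar equations numerically, with a running quartic coupling. For the same $\lambda_6,\lambda_8$ they obtained $\tau\sim10^{-121}\,T_U$. For $\lambda_6=-0.3$, $\lambda_8=0.3$ they found that gravity raises $\tau$ from $10^{-52}\,T_U$ to $10^{287}\,T_U$.

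Such numbers give the lifetime only if there is no other bounce of lower action. In flat space the restriction to $O(4)$ symmetry is justified by the theorem of Coleman, Glaser and Martin [6]; see also [7]. The rearrangements and reflections used there are not available when the metric and the topology are themselves unknown. Coleman and De Luccia [8] therefore assumed the symmetry, and it remains an assumption in current work [9]. The evidence for it includes the study of particular less symmetric families [10] and a holographic argument for anti-de Sitter vacua [11].

In this paper we prove symmetry and uniqueness of the gravitational bounce for a class of potentials that contains those of Refs. [4,5], at any strength of gravity. For the potential (1) we also find exactly when the bounce exists, and we bound its action analytically.

Two ideas are borrowed from geometry. The first is to take a conformal factor from a spherical reference solution and apply the positive mass theorem. It comes from the work of Masood-ul-Alam, Beig and Simon, and Lindblom on static stars [12], and was recently used for Ricci solitons [13]. The second is the comparison of gradients with one-dimensional models [14]. What we add is a path of self-gravitating reference solutions along which the comparison can be continued, and a condition on $V$ that gives the conformal metric the required sign of curvature.

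Section II states and proves the main theorem, using three lemmas established in Appendices A and B. Section III verifies its hypotheses for the potentials of interest. Section IV gives the threshold in $\lambda_6$ and the bound on the action, with the existence proof in Appendix C. Section V presents our conclusions.

## II. Bounces and gravity

We consider the Euclidean action

$$S=\int d^4x\sqrt g\,\Big(-\frac{R}{2\kappa}+\frac12|\nabla\phi|^2+V(\phi)\Big),\qquad \kappa=\frac{8\pi}{M_P^2},$$

with the usual boundary term. As in Refs. [4,5], the electroweak scale and the cosmological constant are neglected, so the false vacuum is flat space with $\phi=0$. The field equations are

$$\Delta\phi=V'(\phi),\qquad R_{ab}=\kappa\,(\partial_a\phi\,\partial_b\phi+Vg_{ab}). \tag{2}$$

By a *bounce* we mean a smooth solution of (2), with $\phi\ge0$ and $\phi\not\equiv0$, on a complete connected four-manifold $M$ without boundary. Outside a compact set, $M$ is required to be diffeomorphic to the exterior of a ball in $\mathbb R^4$, with

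$$g_{ab}-\delta_{ab}=O_2(r^{-\sigma})\ \text{ for some }\sigma>1,\qquad \phi=O_2(r^{-2}). \tag{3}$$

The subscript means that the first and second derivatives decay faster by one and two powers of $r$. Nothing is assumed about symmetry or about the interior topology.

To describe the potentials, set

$$\mu=\sqrt{\kappa/6},\quad s=\sinh\mu\phi,\quad c=\cosh\mu\phi,\quad W=|V|^{1/4},\quad \omega=W''-\mu^2W .$$

We take $V$ of class $C^2$ for $\phi\ge0$ and smooth for $\phi>0$, with $V(0)=V'(0)=0$, and impose three conditions.

**(P1)** There are $0\le\phi_B<\phi_T$ such that $V'>0$ on $(0,\phi_B)$, $V'<0$ on $(\phi_B,\phi_T)$, $V'>0$ beyond $\phi_T$, and $V(\phi_T)<0$. If there is no barrier ($\phi_B=0$), then $V'=O(\phi^3)$. We write $\phi_I$ for the zero of $V$ in $[\phi_B,\phi_T)$.

**(P2)** $\omega\le0$ on $(0,\phi_B)$.

**(P3)** $\omega<0$ at every point of $(\phi_I,\phi_T)$ where $(W/s)'\le0$.

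Since $(W's-Ws')'=\omega s$, condition (P3) implies that there is $\phi_c\in[\phi_I,\phi_T)$ with

$$(W/s)'>0\ \text{ on }(\phi_I,\phi_c),\qquad (W/s)'<0\ \text{ and }\ \omega<0\ \text{ on }(\phi_c,\phi_T). \tag{4}$$

**Theorem 1.** *If (P1)–(P3) hold, there is at most one bounce up to isometry. If it exists, then $M\simeq\mathbb R^4$, $g=dt^2+\rho(t)^2d\Omega_3^2$, and $\phi$ is a decreasing function of $t$.*

We use two known results for complete metrics with the falloff (3).

- The ADM mass is a constant multiple of $\lim_{r\to\infty}\oint(R_{ab}-\frac12Rg_{ab})\,x^a\nu^b\,dA$, where $\nu$ is the unit normal to the coordinate sphere [15].
- If $R$ is nonnegative and integrable and the mass vanishes, the metric is flat. This is the rigidity part of the positive mass theorem [16].

Fix a bounce. Write $Q=|\nabla\phi|^2$, and let $\phi$ attain its maximum $\phi_m$ at $p$. The strong maximum principle gives $0<\phi<\phi_T$.

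By (3), $V'(\phi)=\Delta\phi=O(r^{-4})$. Integrating $V'\partial_r\phi$ from infinity gives $V(\phi)=O(r^{-6})$. Hence $R_{ab}=O(r^{-6})$, and the mass vanishes. If $\phi_m\le\phi_I$, then $R=\kappa(Q+4V)\ge0$, so $g$ would be flat and $\phi$ constant. Therefore $\phi_I<\phi_m<\phi_T$.

We compare the bounce with *reference solutions* $\psi(t)$ of the radial equations

$$\ddot\psi+3H\dot\psi=V'(\psi),\qquad \dot H=-H^2-\frac\kappa3(\dot\psi^2+V),\qquad \dot\rho=H\rho . \tag{5}$$

In these equations $V$ is extended evenly to negative arguments. Put

$$N=-\dot\psi,\qquad P=\tfrac12N^2-V,\qquad J=\rho^3N .$$

The quantity $\rho^2(H^2-\kappa P/3)$ is conserved. We use *spherical* solutions, for which it equals 1 and we set $z=1/\rho$, and *planar* ones, for which it vanishes and we set $z=0$. In both cases

$$H^2=z^2+\frac\kappa3P,\qquad \dot P=-3HN^2,\qquad \dot H=-z^2-\frac\kappa2N^2,\qquad \dot J=-\rho^3V' . \tag{6}$$

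Two kinds of initial data are needed.

- *Centered* solutions are the usual ones, with $\psi(0)=\phi_0$, $\dot\psi(0)=\rho(0)=0$ and $\dot\rho(0)=1$. For them $\psi$ and $\rho/t$ are smooth even functions of $t$.
- *Level data* $(n,z_0)$ mean $\psi(0)=\phi_m$, $N(0)=n>0$, $z(0)=z_0\ge0$ and $H(0)>0$.

In either case the solution depends continuously on the data.

We say that a solution *descends* while $N>0$ and $H>0$. Its variables can then be regarded as functions of the field value, with a prime denoting $d/d\phi=-N^{-1}d/dt$. In particular we define $F(\phi)=N^2$. A solution *overshoots* if it descends up to and including a finite time at which $\psi=0$. It is *critical* if it descends for all $t>0$, with $\psi>0$, $P>0$ and $\psi=O(t^{-2})$.

A centered solution with $\phi_I<\phi_0<\phi_T$ descends through every level in $(\phi_I,\phi_0)$. Indeed, $V$ and $V'$ are negative there, so $P,H>0$ and $J$ increases. The equation $\dot N=|V'|-3HN$, with $H$ decreasing, prevents $\psi$ from converging to such a level.

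The following statements are proved in the appendices.

**Lemma 1.** *Let a reference solution with $\psi(0)=\phi_m$ be overshooting or critical, and suppose $Q\le F(\phi)$ on $M$. Then either $Q<F(\phi)$ everywhere, or $Q\equiv F(\phi)$ and*

$$\nabla^2\phi=-a\,g+b\,d\phi\otimes d\phi,\qquad a=HN,\quad b=\frac{V'+4a}{F}, \tag{7}$$

*where $\nabla^2\phi$ is the Hessian.*

**Lemma 2.** *Let $\psi_j$ be overshooting solutions with $Q\le F_j(\phi)$. Suppose that they have level data converging to level data, or that they are centered with $\psi_j(0)\downarrow\phi_m$. Then the limiting solution is overshooting or critical, and $Q\le F(\phi)$.*

**Lemma 3.** *Let $\phi_m<\phi_0<\phi_T$, and let $(n_1,z_1)$ be the values of $(N,z)$ when the centered solution from $\phi_0$ crosses $\phi_m$. A solution with level data $(n,0)$, or $(n_1,z_0)$ with $0<z_0\le z_1$, cannot both be critical and satisfy $Q<F(\phi)$ on $M$.*

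*Proof of Theorem 1.* We first show that

$$\text{every centered solution with }\phi_m<\phi_0<\phi_T\text{ overshoots and satisfies }Q<F(\phi). \tag{8}$$

Consider the path of level data that runs from $(n,0)$, with $n$ very large, to $(n_1,0)$, and then at fixed $n_1$ to $(n_1,z_1)$. Call a point of the path *good* if its solution overshoots and $Q<F(\phi)$ on $M$.

The starting point is good. As long as $P\ge2\max_{[0,\phi_m]}|V|$, we have $P\le N^2\le3P$, and therefore $P'=\sqrt{3\kappa P}\,N\le3\sqrt\kappa\,P$. So $P$ and $F$ are uniformly large on $[0,\phi_m]$ when $n$ is large.

The good set is open. Overshooting is an open condition. Moreover $F(\phi)-Q$ tends to $F(0)>0$ at infinity, so at a good point it has a positive infimum.

The good set is closed. By Lemma 2, a limit of good points gives an overshooting or critical solution with $Q\le F(\phi)$. At $p$ we have $Q=0<n^2=F$, so Lemma 1 makes the inequality strict everywhere. Lemma 3 then excludes the critical case.

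The end point of the path is therefore good, which proves (8).

Now let $\phi_0\downarrow\phi_m$. By Lemma 2, the centered solution from $\phi_m$ satisfies $Q\le F(\phi)$. Both sides vanish at $p$, so Lemma 1 gives $Q\equiv F(\phi)$ and (7). This solution is critical, since overshooting would give $F(0)>0$ whereas $Q\to0$ at infinity.

It follows that the only critical points of $\phi$ are maxima with Hessian $\frac14V'(\phi_m)g<0$. Their basins under the gradient flow are open, disjoint and cover $M$, so $p$ is the only one. Away from $p$, the function $\theta=\psi^{-1}(\phi)$ satisfies

$$|\nabla\theta|=1,\qquad \nabla^2\theta=H(\theta)\,(g-d\theta\otimes d\theta).$$

Thus $\theta$ is the distance from $p$, and $g=d\theta^2+\rho(\theta)^2h$ for a fixed metric $h$ on $S^3$. Smoothness at $p$ forces $h$ to be the unit round metric.

Every bounce is therefore the centered solution starting from its own maximum, and that solution does not overshoot. If two bounces had different maxima, (8) applied to the one with the smaller maximum would show that the other overshoots. This proves uniqueness. ∎

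## III. Bounces and new physics

Condition (P3) follows from a simple property of the effective quartic coupling. Write $V=\frac14f\phi^4$ and $L=\ln(\phi/M_P)$, with subscripts denoting derivatives. Then

$$\phi^2\frac{W''}{W}=\frac{f_L+f_{LL}}{4f}-\frac{3f_L^2}{16f^2}. \tag{9}$$

At a point where $(W/s)'\le0$,

$$\frac{f_L}{4f}\le\mu\phi\coth\mu\phi-1<\frac{\mu^2\phi^2}{3}. \tag{10}$$

Suppose that $f$ is a convex function of $\phi^2$, that is, $f_{LL}\ge2f_L$. Where $f<0$, Eq. (9) gives

$$\phi^2\frac{W''}{W}\le\frac{3f_L}{4f}. \tag{11}$$

Together with (10), this yields $\omega<0$. Hence *(P3) holds, for every value of $\kappa$, whenever $f$ is convex in $\phi^2$.*

Consider first the potential (1), with any $\lambda<0$, any real $\lambda_6$ and any $\lambda_8>0$. Both $f$ and $V'/\phi^3$ are strictly convex in $\phi^2$, negative at the origin, and positive for large $\phi$. So (P1) holds with $\phi_B=0$, (P2) is empty, and (P3) holds. The same is true if finitely many higher even powers with nonnegative coefficients are added.

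Next we include the running of the coupling as in Ref. [5], which uses the fit of Ref. [17]. With $x=e^{2L}$,

$$f=\lambda_*+\alpha L^2+\beta L^4+\tfrac23\lambda_6x+\tfrac12\lambda_8x^2, \tag{12}$$

where $\lambda_*=-0.013$, $\alpha=1.4\times10^{-5}$ and $\beta=6.3\times10^{-8}$. Take $|\lambda_6|\le100$ and $10^{-4}\le\lambda_8\le100$, and let $j=V'/\phi^3=f+f_L/4$. We find

$$f_{LL}-2f_L=2\alpha(1-2L)+4\beta L^2(3-2L)+4\lambda_8x^2,$$

$$j_{LL}-2j_L=\alpha(1-4L)+\beta(6L+6L^2-8L^3)+8\lambda_8x^2 .$$

Both expressions are positive. For $L\le0$ this follows from $\alpha>3\beta/2$, and for $L>0$ from $x^2\ge4L+10L^3$. So $f$ and $j$ are convex in $\phi^2$, and (P3) holds.

The function $j$ tends to $+\infty$ as $L\to\pm\infty$, while $j$ and $f$ are both negative at $L=-10$. This gives (P1), with the top of the barrier at some $L<-10$. For $L<-10$,

$$f_L+f_{LL}=2\alpha(L+1)+4\beta L^2(L+3)+4\lambda_6x+10\lambda_8x^2<0,$$

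and (9) gives (P2).

The SM alone, $\lambda_6=\lambda_8=0$, is also covered. In that case $f$ and $j$ are convex in $L$. Conditions (P1) and (P2) follow as before, and (P3) follows from (9) and (10) because $f_{LL}/f\le0$ where $f<0$.

Theorem 1 thus applies to every entry of Table I of Ref. [5]. In each case the solution computed there is the only bounce of the theory. In particular, the gravitational stabilization at $\lambda_6=-0.3$, $\lambda_8=0.3$ cannot be undone by a bounce of lower symmetry or different topology.

Finally, consider any bounded-below quartic polynomial with a Minkowski false vacuum. After a shift and possibly a reflection of the field,

$$V=A\,\phi^2(\phi-\phi_1)(\phi-\phi_2),\qquad A>0,\quad 0<\phi_1<\phi_2 .$$

On $(0,\phi_1)$ and on $(\phi_1,\phi_2)$, $W$ is a geometric mean of four positive affine functions, and is therefore concave. All three conditions hold. Here $V'<0$ for $\phi<0$, so the maximum principle makes the requirement $\phi\ge0$ automatic. For these potentials, the Coleman–De Luccia solution is the only possible nontrivial solution of (2) and (3).

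## IV. Analytical results for the tunneling exponent

For the potential (1), the existence question can also be settled exactly.

**Theorem 2.** *Let $V$ be given by (1), with $\lambda<0$ and $\lambda_8>0$, and put*

$$q=\frac{3}{4\pi}\,\frac{\lambda_6}{\lambda}.$$

*If $q\le1$ there is no bounce. If $q>1$ there is exactly one, and its action satisfies*

$$S\ \ge\ \frac{8\pi^2}{3\lambda_G}\ \ge\ \frac{8\pi^2}{3|\lambda|}\,\frac{(4q-1)^3}{27q^4},\qquad \lambda_G=\max_{0<\phi<\phi_T}\frac{4\mu^4|V|}{\sinh^4\mu\phi}. \tag{13}$$

*The statement is unchanged if finitely many higher even powers with nonnegative coefficients are added.*

Existence and nonexistence are proved in Appendix C, and uniqueness is Theorem 1. We derive (13) here.

The boundary term in the action is proportional to $\rho^2(\dot\rho-1)$, which tends to zero by Appendix C. The trace of (2) then gives $S=\int_M|V|$.

Let $u(t)$ solve $\dot u=-(H-z)u$ with $u(\infty)=1$. Since $d(u\rho)/dt=u$, the metric $u^2g$ is that of flat $\mathbb R^4$, and so $6\Delta u=Ru$. Multiply this equation by $u/c^2$ and integrate by parts. The boundary term vanishes because $\rho^3(H-z)\to0$, and we obtain

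$$\int_M\frac{Ru^2}{c^2}=6\int_Mu^2\Big|\nabla\frac1c\Big|^2-6\int_M\Big|\nabla\frac uc\Big|^2\le\kappa\int_M\frac{u^2s^2Q}{c^4}.$$

Insert $R=\kappa(Q+4V)$ and set $\chi=\mu^{-1}\tanh\mu\phi$. The Cauchy–Schwarz inequality gives

$$\int_{\mathbb R^4}|\partial\chi|^2=\int_M\frac{u^2Q}{c^4}\le4\int_M\frac{|V|u^2}{c^2}\le2\,(\lambda_GS)^{1/2}\Big(\int_{\mathbb R^4}\chi^4\Big)^{1/2}.$$

The sharp Sobolev inequality [18] states that $(\int|\partial\chi|^2)^2\ge\frac{32\pi^2}{3}\int\chi^4$. This yields the first inequality in (13).

For the second, let $y=1+\mu^2\phi^2/6$. Then $s\ge\mu\phi\,y$ and $4|V|/\phi^4\le|\lambda|\,[1+4q(y-1)]$. Therefore

$$\frac{\lambda_G}{|\lambda|}\le\max_{y\ge1}\frac{1+4q(y-1)}{y^4}=\frac{27q^4}{(4q-1)^3},$$

which completes the proof of (13).

The threshold can be compared with perturbation theory around the flat quartic bounce of size $\mathcal R$ [19]. The leading gravitational correction to the action is $256\pi^3/(45\lambda^2\mathcal R^2M_P^2)$. The $\phi^6$ term, evaluated on the same profile, contributes $64\pi^2\lambda_6/(15|\lambda|^3\mathcal R^2M_P^2)$. The two cancel at $q=1$. Theorem 2 shows that this value receives no corrections, and that there is no strongly gravitating bounce below it.

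For $\lambda=-0.01345$ the threshold is $\lambda_6\simeq-0.056$. The absence of a bounce for $q\le1$ does not imply stability. Decay can still proceed through the large configurations of the SM analysis, whose size is fixed once the running of $\lambda$ is included.

A flat-space bound in terms of $\max(-V/\phi^4)$ is known [20], but there is no flat-space bound independent of $\lambda_8$. There the action is the minimum of $(\int|\partial\phi|^2)^2/(-16\int V)$ over profiles with $\int V<0$ [6]. A fixed profile with squared amplitude a small multiple of $|\lambda_6|M_P^2/\lambda_8$ shows that it tends to zero as $\lambda_8\to0$, for every $\lambda_6<0$.

With gravity, and $\lambda=-0.01345$, Eq. (13) gives instead

$$S>580\qquad\text{for every bounce with }\lambda_6\ge-0.4\text{ and any }\lambda_8>0 .$$

For comparison, $4\ln(M_PT_U)\simeq561$. Provided the prefactor of the decay rate is at most of order $M_P^4$, no bounce can make $\tau$ shorter than $T_U$ in this whole region.

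## V. Conclusions

Estimates of the effect of Planck scale operators on the electroweak vacuum have relied on numerical solutions of $O(4)$ symmetric equations. Once gravity is included, the use of those equations was an assumption. We have shown that, for the potentials used in these estimates, every bounce is $O(4)$ symmetric and there is at most one. For constant $\lambda$, the bounce induced by new physics appears exactly when $\lambda_6$ falls below $-\frac{4\pi}{3}|\lambda|$, and its action is bounded below independently of $\lambda_8$.

The results concern the classical exponent for one minimally coupled field and a Minkowski false vacuum. We have not treated fluctuation determinants, higher-derivative operators, or potentials outside (P1)–(P3). For the even Higgs potentials, $\phi\ge0$ is part of our definition of a bounce. Solutions that change sign, which can break $O(4)$ symmetry already in flat space [21], are not covered, and neither are those involving the other components of the doublet. For quartic potentials no sign restriction is needed, and the Coleman–De Luccia assumption is proved for all regular solutions with the falloff (3).

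## Appendix A

Here we prove Lemmas 1 and 2.

*Proof of Lemma 1.* As functions of the field, Eqs. (5) read

$$F'=2V'+6a,\qquad a'=ab+\frac\kappa3(F+V),\qquad bF=V'+4a. \tag{A1}$$

The functions $F,a,b$ are smooth on $(0,\phi_m]$. For a centered solution this needs checking at $\phi_m$. There $F$ and $a$ are smooth functions of $t^2$, and $t^2$ is a smooth function of $\psi$ because $\ddot\psi(0)=V'(\phi_m)/4\ne0$. Also $V'+4a$ vanishes at $t=0$, while $F$ has a simple zero in $t^2$, so $b$ is smooth as well.

Bochner's formula and (2) give

$$\tfrac12\Delta Q=|\nabla^2\phi|^2+V''Q+\kappa Q(Q+V),$$

and (A1) gives

$$\tfrac12\Delta F(\phi)=V'(V'+3a)+(V''+3a')Q .$$

Let $E=\nabla^2\phi+a\,g-b\,d\phi\otimes d\phi$. Then

$$|\nabla^2\phi|^2=|E|^2-2aV'+b\,\nabla\phi\cdot\nabla Q-4a^2+2abQ-b^2Q^2 .$$

Combining these three equations and using (A1), we find for $w=Q-F(\phi)$

$$\tfrac12\Delta w-b\,\nabla\phi\cdot\nabla w-\big[b(V'+a)+(\kappa-b^2)Q\big]w=|E|^2 . \tag{A2}$$

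The coefficients are locally bounded and $w\le0$. By the strong maximum principle, $w$ is either negative everywhere or identically zero. The sign of the coefficient of $w$ is immaterial, since the maximum in question is zero. If $w\equiv0$, then (A2) gives $E=0$. ∎

*Proof of Lemma 2.* Let $t_j$ be the time at which $\psi_j$ reaches zero, and pass to a subsequence with $t_j\to t_*\in(0,\infty]$. By (6), $P_j$ and $H_j$ are positive and decreasing up to $t_j$. The solutions are thus uniformly bounded away from $t=0$. Hence the limiting solution exists up to $t_*$, with $\psi,N,H,P\ge0$.

In fact $N>0$ for $0<t<t_*$. At a zero of $N$ we would have $\dot N=0$ and hence $V'(\psi)=0$, so $\psi$ would be constant by uniqueness for (5).

If $t_*$ is finite, then $\psi(t_*)=0$, and $N(t_*)>0$ by the same uniqueness argument. So $P\ge P(t_*)>0$ and $H>0$, and the solution overshoots.

If $t_*=\infty$, then $\psi$, $H$ and $P$ are strictly decreasing and nonnegative, hence positive. The functions $\theta_j=\psi_j^{-1}(\phi)$ satisfy $|\nabla\theta_j|\le1$ and $\theta_j(p)\to0$. In the limit this gives

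$$\psi\big(d(x,p)\big)\le\phi(x)\qquad\text{for all }x\in M .$$

By (3), $\psi=O(t^{-2})$, and the solution is critical.

In both cases $F_j\to F$ pointwise on $(0,\phi_m)$, and $Q=0$ where $\phi=\phi_m$. So $Q\le F(\phi)$. ∎

## Appendix B

This appendix is devoted to Lemma 3.

*Identities.* Along a descending spherical solution with $P>0$, define

$$k=\frac{H-z}{N}=\frac{\kappa P}{3N(H+z)}>0,\qquad Z=4\kappa V-6kV' . \tag{B1}$$

From (6), $\frac{d}{dt}(H-z)=z(H-z)-\kappa N^2/2$. It follows that

$$k'=\mu^2-k^2+\frac{Z}{6F},\qquad \frac{J'}{J}=\frac{V'}{F}. \tag{B2}$$

For any function $m(\phi)$, therefore,

$$\Big[Je^{\int(k+m)}(k-m)\Big]'=Je^{\int(k+m)}\Big[\mu^2-m^2-m'+\frac{4\mu^2V-mV'}{F}\Big]. \tag{B3}$$

We make two choices of $m$.

- For $m=k_0=\mu\tanh\mu\phi$, call the bracket on the left $Y$. The bracket on the right is $-k_0s^4(V/s^4)'/F$. So, where $V<0$, *$Y'$ has the sign of $(W/s)'$*.
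- For $m=\ell=4\mu^2V/V'=\mu^2W/W'$, on an interval where $VV'\ne0$, call it $X$. The bracket on the right is $\mu^2W\omega/W'^2$. So *$X'$ has the sign of $\omega$*. Note also that $Z=-6V'(k-\ell)$.

At the center of a centered solution, $J\to0$ and $k$ stays bounded. Hence $X$ and $Y$ vanish there.

*Asymptotics.* For a critical spherical solution we claim that, as $t\to\infty$,

$$t\le\rho\le Ct,\qquad J\le C,\qquad k\to0. \tag{B4}$$

First, $\dot\rho=H/z\ge1$. By (P1), $-V\le C\psi^4$ and $-V'\le C\psi^3$ for small $\psi$. Then $\ddot\rho\le-\kappa V\rho/3\le Ct^{-8}\rho$, and Gronwall's inequality gives $\rho\le Ct$. Next, $\dot J\le Ct^{-3}$, so $J$ is bounded and $N=O(t^{-3})$. Finally, (B1) gives

$$k\le\frac{\kappa\rho N}{12}-\frac{\kappa\rho V}{6N}.$$

The first term is $O(t^{-2})$. If $\phi_B>0$, the second is eventually negative. If $\phi_B=0$, then $J$ increases, so $1/N=O(t^3)$ and the second term is $O(t^{-4})$.

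*The sign of $Z$.* Suppose the solution with level data $(n_1,z_0)$, $0<z_0\le z_1$, is critical. We show that $Z\ge0$ on $(0,\phi_m]$ by treating four intervals, some of which may be empty.

1. On $(0,\phi_B)$ we have $\ell>0$. The exponential in $X$ is then bounded as $\phi\to0$, and (B4) gives $\limsup_{\phi\to0}X\le0$. By (P2), $X$ is nonincreasing. So $k\le\ell$, and $Z\ge0$ since $V'>0$.

2. On $[\phi_B,\phi_I]$ we have $V\ge0\ge V'$, and $Z\ge0$ by its definition.

3. Consider $\phi_I<\phi\le\min(\phi_c,\phi_m)$. If $\phi_I>0$, the first two steps and (B2) give $k'\ge\mu^2-k^2$ on $(0,\phi_I]$. Since $k(0^+)=0$, we have $k\ge k_0$ there, and $Y(\phi_I)\ge0$. If $\phi_I=0$, then $Y(0^+)=0$ by (B4). In both cases (4) shows that $Y\ge0$ on the present interval. Hence $k\ge k_0$, and
$$Z\ge4\kappa V-6k_0V'=-6k_0s^4(V/s^4)'\ge0 .$$

4. Consider $\phi_c<\phi\le\phi_m$, where $X'<0$ by (4). For the centered solution from $\phi_0$ we have $X(\phi_0)=0$, so $k>\ell$ at $\phi_m$. By (B1) and (6), lowering $z$ from $z_1$ to $z_0$ at fixed $N=n_1$ increases $k$. So $X(\phi_m)>0$ for our solution too. Then $X>0$ on the whole interval, and $Z>0$ since $V'<0$.

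Moreover $Z\not\equiv0$. Otherwise (B2) would give $k=k_0$, and $V/s^4$ would be constant on $(0,\phi_m]$, contrary to (4).

*Proof of Lemma 3 for $z_0>0$.* Suppose the solution is critical and $Q<F(\phi)$. On $M$, define

$$u=\exp\int_0^\phi k,\qquad \hat g=u^2g .$$

By (B2), $u''=(\mu^2+Z/6F)\,u$. The scalar curvature of $\hat g$ is therefore

$$\hat R=u^{-3}\,(-6\Delta u+Ru)=u^{-2}\,Z\,\Big(1-\frac QF\Big). \tag{B5}$$

It is nonnegative and not identically zero.

Since $k(0^+)=0$, we have $u-1=o(r^{-2})$ and $\partial u=o(r^{-3})$. Also $|u''|Q\le u(\mu^2Q+Z/6)=O(r^{-4})$, so $\partial^2u=O(r^{-4})$. Thus $\hat g$ is complete and has the falloff (3).

The mass of $\hat g$ differs from that of $g$ by a multiple of $\lim\oint\partial_ru\,dA=0$, so it vanishes. The curvature $\hat R$ is integrable because $\int_Mu^3\hat R=\int_MRu$. By the positive mass theorem $\hat g$ is flat, which contradicts (B5).

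*Proof of Lemma 3 for $z_0=0$.* Suppose again that the solution is critical and $Q<F(\phi)$. The function $P$ decreases to a limit. This limit is zero, since otherwise $N$ would tend to a positive constant.

If $\phi_B=0$, then $N^2\le2P$ and $P'=3HN\le\sqrt{6\kappa}\,P$. This keeps $P$ away from zero, a contradiction.

If $\phi_B>0$, then (6) gives

$$H(t)=\frac\kappa2\int_t^\infty N^2dt\le C\psi(t)=O(t^{-2}).$$

Hence $\rho$ is bounded, and $G(t)=\int_0^t\rho^{-3}dt$ tends to infinity. With $\theta=\psi^{-1}(\phi)$, Eqs. (2) and (5) give

$$\Delta G(\theta)=-\frac{V'(\phi)}{J}\Big(1-\frac QF\Big).$$

Choose $r_0$ so large that, for $r\ge r_0$, we have $\phi<\phi_B$ and $\Delta(1/r)<0$. On this region $G(\theta)$ is nonnegative, superharmonic, and tends to infinity with $r$. The minimum principle gives $G(\theta)\ge C(1/r_0-1/r)$ for every $C>0$, which is impossible. ∎

## Appendix C

Here we prove the existence and nonexistence statements of Theorem 2. For these potentials $\phi_B=\phi_I=0$.

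*The case $q\le1$.* On $(0,\phi_T)$, the function $-f$ is positive and strictly concave in $\phi^2$. Its logarithmic derivative with respect to $\phi^2$ is therefore smaller than its value at the origin, which gives $f_L/4f<q\mu^2\phi^2/3$. By (11), $\omega<0$. Since $W's-Ws'$ vanishes at the origin, $(W/s)'<0$ throughout.

By the proof of Theorem 1, a bounce would be a critical centered solution. Its function $Y$ would vanish at the center and, by (B4), at $\phi=0$. But $Y$ is strictly monotonic. So there is no bounce.

*The case $q>1$.* Near the origin,

$$(W/s)^4\propto1+\tfrac23(q-1)\mu^2\phi^2+O(\phi^4),$$

so $\phi_c>0$. A centered solution with $0<\phi_0<\phi_T$ descends through all positive levels. It therefore either overshoots or tends to zero in infinite time. Let $\mathcal O$ be the open set of $\phi_0\in(0,\phi_T)$ for which it overshoots.

The set $\mathcal O$ is not empty. As $\phi_0\to\phi_T$, the time $t_c$ at which $\psi=\phi_c$ tends to infinity. For $\psi\le\phi_c$ we have $z\le1/t_c$ and $N^2\le2P$. Hence

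$$(\sqrt P)'\le\frac{3H}{\sqrt2}\le\frac{3}{\sqrt2\,t_c}+3\mu\sqrt P,\qquad P(\phi_c)\ge|V(\phi_c)| .$$

For large $t_c$, Gronwall's inequality bounds $P$ below by a positive constant on $(0,\phi_c]$. The solution then overshoots.

For any overshooting solution, $Y(0)>0$, and $Y$ increases for $\phi<\phi_c$. Since $Y(\phi_0)=0$, it follows that $\phi_0>\phi_c$ and that $k>k_0$ on $(0,\phi_c]$. On this interval $k_0N\le H-z\le H$, and so

$$\frac\kappa3P=(H-z)\big(2H-(H-z)\big)\ge k_0N\,(2H-k_0N).$$

Using $N^2\le2P$, we get

$$P'=3HN\le3\Big(\frac{\mu^2}{k_0}+k_0\Big)P=3\,\frac{(sc)'}{sc}\,P .$$

Thus $P/(sc)^3$ is nonincreasing in $\phi$. Since $P(\phi_c)\ge|V(\phi_c)|$,

$$P\ge C\psi^3\qquad\text{for }0<\psi<\phi_c, \tag{C1}$$

with $C>0$ independent of $\phi_0\in\mathcal O$.

Now take $\phi_0=\inf\mathcal O\ge\phi_c$. This value is not in $\mathcal O$, so the solution stays positive and tends to zero. It satisfies (C1) by continuity. Because $V=O(\psi^4)$, we have $N^2=2(P+V)\ge C\psi^3$ for small $\psi$, and hence $\psi=O(t^{-2})$. The solution is critical.

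By (B4), $N=O(t^{-3})$ and $P=O(t^{-6})$. Then (6) gives $\dot\rho^2=1+O(\rho^{-4})$ and $H-z=O(\rho^{-5})$. With $r=\rho$ as the radial coordinate, these estimates and the equations of motion give (3). The solution is therefore a bounce. ∎
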